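\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Poin}{\mathsf{P}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Schubert models for Steinberg and Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture arising from work of Harada and Tymoczko predicts that every nilpotent Hessenberg variety has the Betti numbers of a union of Schubert varieties. Precup and Tymoczko proved cases of it in type $A$ by means of a stronger statement about Steinberg varieties in partial flag varieties. This paper decides both statements for nilpotent matrices $X$ of bounded rank and almost all large parabolic subalgebras with a given number $p\geq 3$ of blocks. The statement for Steinberg varieties is false unless $X^2=0$. The conjecture nevertheless holds for the corresponding parabolic Hessenberg varieties, and for all but finitely many Springer fibers of matrices of each rank. We also show that the conjecture fails in every Lie type other than $A$.
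\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a subvariety of a full or partial flag variety. A \textbf{Schubert model} for $Y$ is a union of Schubert varieties in the same flag variety that has the same Betti numbers as $Y$. We study the existence of Schubert models for three families of varieties attached to a nilpotent $n\times n$ matrix $X$. Let $G=GL_n(\mathbb C)$.

\begin{enumerate}
\item {\bf Springer fibers:} The variety $\B^X\subseteq G/B$ consists of the full flags with $XV_i\subseteq V_i$ for all $i$.

\item {\bf Parabolic Hessenberg varieties:} For a nondecreasing function $h$ with $i\leq h(i)\leq n$, the Hessenberg variety $\B(X,h)\subseteq G/B$ is defined by $XV_i\subseteq V_{h(i)}$. A composition $\mu=(\mu_1,\dots,\mu_p)$ of $n$ divides $\{1,\dots,n\}$ into $p$ consecutive blocks. The parabolic Hessenberg function $h_\mu$ sends each integer to the largest element of its block.

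\item {\bf Steinberg varieties:} Let $\pi_\mu:G/B\to G/P_\mu$ be the projection onto the variety of partial flags with successive quotients of dimensions $\mu_1,\dots,\mu_p$. The Steinberg variety $\pi_\mu(\B^X)$ consists of the $X$-stable partial flags.
\end{enumerate}

Harada and Tymoczko's work on poset pinball \cite{HT} led to the conjecture, recorded in \cite{PT1,PT2}, that all nilpotent Hessenberg varieties have Schubert models. For regular nilpotent matrices this follows from Mbirika's formula for the Betti numbers \cite{Mb} and an observation of Reiner. Precup and Tymoczko proved it for Springer fibers whose Jordan type has at most three rows or at most two columns \cite{PT1}. They then showed that $\B(X,h_\mu)$ is the preimage of $\pi_\mu(\B^X)$, and that their model for $\B^X$ projects to a model for $\pi_\mu(\B^X)$ \cite{PT2}. Pulling this model back proves the conjecture for the parabolic Hessenberg varieties of those Jordan types.

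Their construction breaks down at the shape $(3,1,1,1)$, which leaves the question of whether a different construction could take its place. Our main result shows that none can, because Steinberg varieties need not have Schubert models at all.

Fix a partition $\nu$ whose parts are at least $2$. For large $n$ let $X$ have Jordan type $(\nu,1^{n-|\nu|})$. Its rank $\rho$ does not depend on $n$, and only finitely many $\nu$ give each rank. Let $\theta=(\theta_1,\dots,\theta_p)$ have positive entries with sum $1$. We write $\mu/n\to\theta$ when $n$ runs through an infinite set of integers and $\mu$ is a composition of $n$ with $\mu_i/n\to\theta_i$ for each $i$. Call $\theta$ \textbf{generic} if $(1,\dots,1)$ is the only solution of $\sum y_i\theta_i=1$ in nonnegative integers. Almost every $\theta$ is generic, and so is $(8,6,5)/19$.

\begin{THM}\label{ThmA}
Let $p\geq3$ and $\mu/n\to\theta$ with $\theta$ generic. For all sufficiently large $n$, the Steinberg variety $\pi_\mu(\B^X)$ has a Schubert model if and only if $X^2=0$.
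\end{THM}

The existence of a model when $X^2=0$ is the two-column case of \cite{PT2}. Theorem~\ref{ThmA} says that a single box in the third column is enough to destroy it. In the full flag variety we find the opposite answer.

\begin{THM}\label{ThmB}
For all sufficiently large $n$, the following varieties have Schubert models:
\begin{enumerate}
\item the Springer fiber $\B^X$;
\item the parabolic Hessenberg variety $\B(X,h_\mu)$, when $p\geq3$, $\mu/n\to\theta$, and $\rho\max_i\theta_i$ is not an integer.
\end{enumerate}
\end{THM}

So in this range the conjecture holds for almost all parabolic Hessenberg varieties, although for $X^2\neq0$ their models cannot be pulled back from $G/P_\mu$. Our last result is more elementary and confines the conjecture to type $A$.

\begin{THM}\label{ThmC}
The full flag variety of every complex simple group not of type $A$ contains a nilpotent Hessenberg variety with no Schubert model.
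\end{THM}

We do not settle the conjecture for arbitrary $X$ and $h$ in the full flag variety of type $A$, and we give no explicit bound on $n$ in Theorems~\ref{ThmA} and~\ref{ThmB}.

The obstruction in Theorem~\ref{ThmA} comes from comparing $\pi_\mu(\B^X)$ with $G/P_\mu$. Their Poincar\'e polynomials first differ near degree $n$, where the difference is governed by a Laurent polynomial $K(q)$. If $X^2\ne0$ then the coefficient of $q^{-2}$ in $K$ is $(p-1)+\binom p2$. We prove that for a union of Schubert varieties it is at most $2(p-1)$. Unlike the inequalities of Bj\"orner and Ekedahl for a single Schubert variety \cite{BE}, this constraint applies to arbitrary unions.

Section~\ref{prelim} encodes the cells of a Hessenberg variety, and Section~\ref{difference} uses the encoding to compute $K$. Section~\ref{rigid} proves the constraint on unions of Schubert varieties and deduces Theorem~\ref{ThmA}. Section~\ref{positive} proves Theorem~\ref{ThmB}. Section~\ref{other} treats the remaining Lie types.

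\section{Preliminaries}\label{prelim}

We use the following notation:
\begin{itemize}
\item $\Poin(Y,q)=\sum_d\dim H^{2d}(Y)q^d$, $[k]=1+q+\dots+q^{k-1}$, and $[k]!=[1]\cdots[k]$.
\item $\Lambda=\prod_{i\geq1}(1-q^i)^{-1}$ is the generating function of partitions. Note that $(1-q)^M\Lambda\to\infty$ as $q\to1^-$ for every $M$.
\item $\rho_j$ is the rank of $X^j$, so $\rho=\rho_1$. We put $s=|\nu|$ and $m=2s$, and assume $n>m$.
\item The degree of a vector is the sum of its coordinates. For $S\subseteq\N^m$ we write $S_d$ for the number of its elements of degree $d$, and $S(q)=\sum S_dq^d$.
\item A \textbf{brick} is a product of intervals.
\end{itemize}

Unions of Schubert varieties correspond to lower order ideals in Bruhat order, and their Poincar\'e polynomials count these ideals by length. We need two results from \cite{PT2}. The first, from Section~3 of that paper, is
\begin{equation}\label{factor}
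\Poin(\B(X,h_\mu),q)=[\mu_1]!\cdots[\mu_p]!\;\Poin(\pi_\mu(\B^X),q).
\end{equation}
The second, from Section~5, is that $\pi_\mu(\B^X)$ and $\B(X,h_\mu)$ have Schubert models when $X^2=0$. Its proof does not use the order of the parts of $\mu$. {\bf Until Section~\ref{other} we therefore assume that $X^2\neq0$.} Equivalently $2\rho>s$. In particular $\rho\geq2$ and $s\geq3$.

Number the boxes of the Young diagram of $X$ by reading the columns from right to left, each from top to bottom. The boxes with at least $j$ boxes to their left are then $1,\dots,\rho_j$, and the rows of $\nu$ consist of the boxes $1,\dots,s$. A \textbf{filling} is a permutation $u$, where $u_i$ is the entry in box $i$. Put $g_i=h(u_{i'})$ if box $i$ has a right neighbor $i'$, and $g_i=n$ otherwise. The filling is \textbf{admissible} if $u_i\leq g_i$ for all $i$. In this notation \cite[Theorem 7.1]{T} reads as follows.

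\begin{thm}[Tymoczko]
The variety $\B(X,h)$ is paved by affine cells indexed by the admissible fillings. The cell of $u$ has dimension $\#\{(i,j)\mid i<j,\ u_i<u_j\leq g_i\}$.
\end{thm}

Mbirika grouped these pairs by their larger entry \cite{Mb}. We group them by their smaller entry, and extend the count to inadmissible fillings.

\begin{defn}
List the values other than $u_1,\dots,u_{i-1}$ in the order in which they occur in
\[
g_i,\ g_i-1,\ \dots,\ 1,\ n,\ n-1,\ \dots,\ g_i+1.
\]
Let $c_i$ be the number of values in this list that precede $u_i$. The \textbf{code} of $u$ is $(c_1,\dots,c_n)$.
\end{defn}

The entries can be recovered one at a time, so the code is a bijection from fillings to vectors with $0\leq c_i\leq n-i$. The code of an admissible filling has degree equal to the dimension of its cell. Admissibility depends only on $c_1,\dots,c_s$. Write
\[
\cR=\prod_{i=1}^m\{0,\dots,n-i\}=\cA\sqcup\cC,
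\]
where $\cA$ consists of the beginnings of codes of admissible fillings. Then
\begin{equation}\label{codes}
\Poin(\B(X,h),q)=[n-m]!\,\cA(q),\qquad [n]!-\Poin(\B(X,h),q)=[n-m]!\,\cC(q).
\end{equation}
The last $s$ coordinates are unconstrained in both $\cA$ and $\cC$. We retain them for use in Section~\ref{positive}.

\section{Betti numbers of Steinberg varieties near degree $n$}\label{difference}

This section computes the first terms in which the Poincar\'e polynomials of $\pi_\mu(\B^X)$ and $G/P_\mu$ differ. Define
\begin{equation}\label{K}
K(q)=\sum_{j\geq1}\binom{p+j-2}{j}\sum_{\tau=1}^{\rho_j}q^{1-j-\tau}.
\end{equation}

\begin{prop}\label{first}
Let $h=h_\mu$, where $p\geq2$ and $\mu_0=\min_k\mu_k>2m$. Modulo $q^{n+\mu_0-2m}$ we have
\[
\cC(q)\equiv\frac{q^nK(q)}{(1-q)^m}
\quad\text{and}\quad
\Poin(G/P_\mu,q)-\Poin(\pi_\mu(\B^X),q)\equiv q^nK(q)\Lambda^{p-1}.
\]
\end{prop}

\begin{proof}
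Sort the inadmissible fillings by the first box $f$ with $u_f>g_f$ and by the blocks $\beta_1,\dots,\beta_{f-1}$ containing $u_1,\dots,u_{f-1}$. For $i\leq f$ let $\gamma_i$ be the block containing $g_i$. Thus $\beta_i\leq\gamma_i$ for $i<f$, and $\gamma_f<p$. Let $\mu_k(i)=\mu_k-\#\{j<i\mid\beta_j=k\}$ be the number of values in block $k$ still unused at box $i$. Put
\[
e_i=\sum_{\beta_i<k\leq\gamma_i}\mu_k(i)\quad(i<f),\qquad e_f=\sum_{k\leq\gamma_f}\mu_k(f).
\]
The codes with these data form a brick with generating function
\begin{equation}\label{brick}
q^{e_1+\dots+e_f}\prod_{i<f}[\mu_{\beta_i}(i)]\cdot[n-f+1-e_f]\cdot\prod_{f<i\leq m}[n-i+1].
\end{equation}
Each of the $m$ brackets has argument at least $\mu_0-m$.

In the sum of the $e_i$ over $f$ and the boxes to its right, every block occurs exactly once. This sum is therefore at least $n-m$. To the stated precision we may replace the product of brackets by $(1-q)^{-m}$. If some box $i<f$ in another row has $\beta_i<p$, that row contributes at least $\mu_0-m$ more to the exponent, and we may discard the term.

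In each remaining term, the boxes $i<f$ with $\beta_i<p$ are the $j$ boxes immediately to the right of $f$, for some $j\geq1$. Let $\tau$ be the rightmost of them. It can be any of the boxes $1,\dots,\rho_j$. The blocks of these $j$ boxes form a monotone sequence in $\{1,\dots,p-1\}$, which can be chosen in $\binom{p+j-2}j$ ways. Block $p$ is counted in $e_\tau$, when $\tau-1$ of its values have been used. Each other block is counted after all of the $j$ entries that belong to it have been placed. Hence $e_1+\dots+e_f=n-(\tau-1)-j$. This proves the first congruence.

By \eqref{factor} and \eqref{codes}, the difference of Poincar\'e polynomials is $\cC(q)[n-m]!/\prod_k[\mu_k]!$. The second congruence follows because
\[
\frac{[n-m]!}{(1-q)^m\prod_k[\mu_k]!}
=\frac{\prod_{i\leq n-m}(1-q^i)}{\prod_k\prod_{i\leq\mu_k}(1-q^i)}
\equiv\Lambda^{p-1}\pmod{q^{\mu_0+1}}.\qedhere
\]
\end{proof}

\begin{example}\label{running}
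Let $\nu=(3)$ and $\mu=(8t,6t,5t)$. Then $\rho_1=2$ and $\rho_2=1$, so $K=5q^{-2}+2q^{-1}$. For large $t$ the two Poincar\'e polynomials differ by $5q^{n-2}+12q^{n-1}+29q^n+\cdots$.
\end{example}

\section{Steinberg varieties need not have Schubert models}\label{rigid}

The Schubert cells of $G/P_\mu$ are indexed by the words with $\mu_k$ letters equal to $k$. The length $\ell(w)$ is the number of inversions, and exchanging two letters that are in increasing order moves a word up in Bruhat order. A word in the letters $a$ and $a+1$ \textbf{encodes} the partition whose parts count the $a$'s to the right of each $a+1$.

The cells omitted from a Schubert model form an upper order ideal. We will show that an upper ideal growing as slowly as in Proposition~\ref{first} begins with words of the following kind.

\begin{defn}
Let $1\leq k<p$, let $i,j\geq0$, and let $\kappa=(\kappa^1,\dots,\kappa^{p-1})$ be a tuple of partitions. For large $n$ define the word $z(k,i,j,\kappa)$ in three steps.
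\begin{enumerate}
\item Delete one $k$ and one $k+1$ from the increasing word.
\item For each $a$, rearrange the letters near the boundary between the $a$'s and the $(a+1)$'s so that they encode $\kappa^a$.
\item Insert $k+1$ after the first $i$ letters, and $k$ before the last $j$ letters.
\end{enumerate}
\end{defn}

Distinct parameters give distinct words once $n$ is large. Put $d=\mu_1+\dots+\mu_k$. The inserted $k+1$ lies in $d-i$ inversions and the inserted $k$ lies in $n-d-1-j$ further inversions. Thus
\begin{equation}\label{length}
\ell(z(k,i,j,\kappa))=n-1-i-j+|\kappa|.
\end{equation}

\begin{lem}\label{tame}
Let $\mu/n\to\theta$ with $\theta$ generic, and let $w=w_n$ be words with $\ell(w)=n+O(1)$. Suppose that for each $e\geq0$ and all large $n$, at most $a_e$ words of length $\ell(w)+e$ lie above $w$, where $\sum a_eq^e=O(\Lambda^{p-1})$ as $q\to1^-$. Then along a subsequence $w=z(k,i,j,\kappa)$ with fixed parameters.
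\end{lem}

\begin{proof}
Each ascent of $w$ gives a cover, so $w$ has at most $a_1$ ascents. Between ascents it is weakly decreasing. Hence it has boundedly many runs, where a run is a maximal string of equal letters. Pass to a subsequence on which the letters of the runs are fixed and each run either has fixed size or has size tending to infinity. Call runs of the second kind long. We may also choose for each letter a main run, whose size is at least a positive constant times $n$.

A long run and a main run cannot be in decreasing order, since $\ell(w)=O(n)$. So the main runs occur in the order $1,\dots,p$. A long run between the main runs of $a$ and $a+1$ has one of these two letters. Long runs before the first main run have letter $1$, and those after the last have letter $p$.

A \emph{gap} is the fixed, possibly empty, word between consecutive long runs. It is rising, level, or falling according as the letter of the long runs changes by $1$, $0$, or $-1$. The number $R$ of rising gaps is at least $p-1$, with equality only if there is no falling gap.

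Consider a gap rising from $a$ to $a+1$. The letters $a$ and $a+1$ in this gap and in the adjacent halves of the two long runs encode a fixed partition $\alpha$. For any fixed partition $\pi$ and large $n$, we can rearrange them to encode the rowwise sum $\alpha+\pi$, leaving all other letters in place. This moves $w$ up. It increases the length by exactly $|\pi|$, because every other letter compares in the same way with $a$ and with $a+1$. The rearrangements at different rising gaps are independent, so $\sum a_eq^e\geq\Lambda^R$ coefficientwise. Therefore $R=p-1$.

Next suppose that a gap contains a letter different from those of both neighboring long runs. It is larger than both or smaller than both, and by symmetry we assume it is larger. Take the leftmost occurrence of the largest letter in the gap and move it $e$ places to the left. For fixed $e$ and large $n$ it passes only smaller letters, so the word moves up and its length increases by $e$. We can then perform the rearrangements of the previous paragraph, which do not disturb the moved letter. The resulting words are distinct, so $\sum a_eq^e\geq\Lambda^{p-1}/(1-q)$. This is a contradiction.

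In particular there is no level gap. Thus
\[
w=x_0\ 1\cdots1\ x_1\ 2\cdots2\ x_2\ \cdots\ x_{p-1}\ p\cdots p\ x_p,
\]
where the words $x_a$ are fixed and $x_a$ uses only the letters $a$ and $a+1$ when $0<a<p$. It follows that $\ell(w)=\sum_ay_a\mu_a+O(1)$, where
\[
y_a=\#\{\text{letters of $x_0$ larger than $a$}\}+\#\{\text{letters of $x_p$ smaller than $a$}\}.
\]
Genericity forces every $y_a$ to be $1$. Since $y_1=1$, the word $x_0$ has exactly one letter other than $1$, say $k+1$. Since $y_p=1$, the word $x_p$ has exactly one letter other than $p$, say $k'$. For every $a$, exactly one of $a\leq k$ and $a>k'$ holds. Hence $k'=k$ and $w$ has the required form.
\end{proof}

\begin{thm}\label{constraint}
Let $\mu/n\to\theta$ with $\theta$ generic, and let $H(q)$ be a Laurent polynomial with nonnegative coefficients. Let $U_n$ be upper order ideals of words. Suppose that for each integer $t$ and all large $n$, the number of words of length $n+t$ in $U_n$ is the coefficient of $q^t$ in $H\Lambda^{p-1}$. Then
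\[
H(q)=\sum_{(k,i,j)\in E}q^{-1-i-j}
\]
for a finite set $E\subseteq\{1,\dots,p-1\}\times\N^2$. In particular the coefficient of $q^{-2}$ in $H$ is at most $2(p-1)$.
\end{thm}

\begin{proof}
Fix $t$. Lemma~\ref{tame} applies to every sequence of words of length $n+t$ taken from infinitely many $U_n$. Hence a single finite set of parameters $(k,i,j,\kappa)$ accounts for all such words when $n$ is large. Otherwise we could choose a sequence of words in which each parameter occurs only finitely often.

There are countably many parameters. By a diagonal argument we may assume that each $z(k,i,j,\kappa)$ eventually lies in $U_n$ or eventually lies outside it. Let $Z_{kij}$ be the set of $\kappa$ for which it eventually lies in $U_n$, and let $Z_{kij}(q)$ count this set by size. By \eqref{length},
\begin{equation}\label{sum}
H\Lambda^{p-1}=\sum_{k,i,j}q^{-1-i-j}Z_{kij}(q).
\end{equation}

Let $E$ index the nonempty sets $Z_{kij}$. Each of these is closed under enlarging partitions. So for some $N$ it contains every tuple whose partitions all contain the $N\times N$ square. A partition not containing that square consists of $N$ arbitrary rows followed by parts smaller than $N$, and such partitions have generating function at most $(1-q)^{-2N}$. Consequently
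\[
Z_{kij}(q)/\Lambda^{p-1}=1+O\big((1-q)^M\big)\qquad(q\to1^-)
\]
for every $M$ and every $(k,i,j)\in E$.

Divide \eqref{sum} by $\Lambda^{p-1}$ and let $q\to1^-$. All terms are nonnegative, so $|E|\leq H(1)$. Now $H-\sum_Eq^{-1-i-j}$ is a Laurent polynomial that vanishes to every order at $q=1$. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Suppose that $X^2\neq0$ and that a Schubert model exists for infinitely many $n$. By Proposition~\ref{first}, the complementary upper ideals satisfy the hypotheses of Theorem~\ref{constraint} with $H=K$. Since $\rho_1\geq2$ and $\rho_2\geq1$, both $(j,\tau)=(1,2)$ and $(j,\tau)=(2,1)$ occur in \eqref{K}. The coefficient of $q^{-2}$ in $K$ is thus $(p-1)+\binom p2$. This exceeds $2(p-1)$ when $p\geq3$.
\end{proof}

\begin{example}
In Example~\ref{running} a Schubert model would require five words of length $n-2$ of the form $z(k,i,j,\emptyset)$. There are only four, given by $k\in\{1,2\}$ and $i+j=1$.
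\end{example}

The Schubert points of \cite{PT1,PT2} give one model for $\B^X$ whose projections are models for all of its Steinberg varieties. A projection of a union of Schubert varieties is again such a union, so we obtain the following.

\begin{cor}
If $X^2\neq0$ and $n$ is large, there is no union of Schubert varieties $Y\subseteq G/B$ with $\Poin(\pi_\mu(Y),q)=\Poin(\pi_\mu(\B^X),q)$ for all $\mu$.
\end{cor}

\section{Schubert models in the full flag variety}\label{positive}

We now prove Theorem~\ref{ThmB}. The models take the lexicographically first cells in each dimension, following the classical constructions of Macaulay \cite{Ma} and Clements and Lindstr\"om \cite{CL}. We refer to the two parts of the theorem as the Springer case and the parabolic case. The letter $\epsilon$ denotes a positive constant independent of $n$, which may change from one use to the next.

\subsection{Lexicographic segments}
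Order $\cR$ lexicographically, comparing first coordinates first and paying no attention to degree. Call $d\geq1$ \textbf{good} if some initial segment $L$ of $\cR$ satisfies
\[
L_d\geq\cA_d\quad\text{and}\quad L_{d-1}\leq\cA_{d-1}.
\]
Equivalently, some final segment $F$ satisfies $F_{d-1}\geq\cC_{d-1}$ and $F_d\leq\cC_d$. In particular $d$ is good if $\cA_d=0$ or $\cC_{d-1}=0$.

\begin{lem}\label{criterion}
If every $d\geq1$ is good then $\B(X,h)$ has a Schubert model.
\end{lem}

\begin{proof}
Let $S_{n-m}$ permute the last $n-m$ positions. The Lehmer coordinates $\#\{j>i\mid w(j)<w(i)\}$ for $i\leq m$ identify $S_n/S_{n-m}$ with $\cR$. Under this identification length is degree, and lexicographic order refines Bruhat order. Let $I$ consist of the first $\cA_d$ elements of each degree $d$. An element covered by a degree $d$ element of $I$ lies in the segment $L$ for that degree, so it belongs to $I$. Thus $I$ is a lower ideal. Its preimage in $S_n$ is a lower ideal with generating function $[n-m]!\,\cA(q)$.
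\end{proof}

We need three estimates for segments.

\begin{lem}\label{crude}
Let $2\leq k\leq m$, and if $k<m$ assume that $d\leq(k-\epsilon)n$. Every initial segment with $N=L_d\geq1$ satisfies
\[
L_{d-1}-L_d\leq O\big(N/n+N^{1-1/(k-1)}\big).
\]
For a final segment with $N=F_{d-1}\geq1$, the same bound with $k=m$ holds for $F_d-F_{d-1}$.
\end{lem}

\begin{proof}
The segment $L$ is a disjoint union of bricks indexed by $j=1,\dots,m$. In the $j$-th brick $R$, the first $m-j$ coordinates are fixed and the last $j-1$ are unconstrained. If $R_d=0$ then $R_{d-1}\leq1$. Otherwise let $d+t$ be the top degree of $R$. Measured from its top corner, $R$ is a lower ideal of $\N^j$. Hence $R_d\leq(t+1)^{j-1}$. Counting its covering pairs with weight equal to the larger value of the coordinate that changes gives $(t+1)R_{d-1}\leq(t+j)R_d$. So
\[
R_{d-1}-R_d\leq(j-1)R_d/(t+1).
\]
For $j\leq k$ we have $t+1\geq R_d^{1/(k-1)}$, and for $j>k$ we have $t\geq k(n-m)-d$. Summing over the bricks proves the first claim. Reversing $\cR$ gives the second.
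\end{proof}

Put $\Gamma(t)=\binom{t+m-1}{m-1}$ for $t\geq0$ and $\Gamma(t)=0$ for $t<0$.

\begin{lem}\label{macaulay}
Let $2\leq k\leq m$ and $N=\sum_i\Gamma(t_i)\geq1$. Let $u$ be the $N$-th largest monomial of degree $e$ in $k$ variables, in lexicographic order. At most $\sum_i\Gamma(t_i+1)$ monomials of degree $e+1$ are lexicographically larger than $u$.
\end{lem}

\begin{proof}
We have $\Gamma(t)=\sum_{a=0}^t\binom{a+m-2}{m-2}$ and $\Gamma(t+1)\geq\sum_{a=0}^t\binom{a+m-1}{m-2}$. By induction on $m-k$ we may thus assume $k=m$.

Dividing any of the monomials in question by its last variable gives one of the $N$ largest monomials of degree $e$. So it suffices to bound the number of multiples of this segment in the next degree. Multiplying the segment by a power of the first variable, we may assume $e$ is large. We can then choose disjoint sets of the form $v_i\cdot\{\text{monomials of degree }t_i\}$ in degree $e$, with each $v_i$ a monomial. Their union has $N$ elements and at most $\sum\Gamma(t_i+1)$ multiples in the next degree. By Macaulay's theorem \cite{Ma}, the lexicographic segment has no more multiples than any other set of its size.
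\end{proof}

\begin{lem}\label{cones}
Suppose that $d/n\to x$, where $1<x<m-1$ and $x$ is not an integer. Let $t_i$ be boundedly many integers whose maximum $t$ satisfies $0\leq t=o(n)$. For large $n$ there is an initial segment $L$ with
\[
L_d=\sum_i\Gamma(t_i)\quad\text{and}\quad L_{d-1}\leq\sum_i\Gamma(t_i+1),
\]
on which the first coordinate is $o(n)$.
\end{lem}

\begin{proof}
Put $N=\sum\Gamma(t_i)=o(n^{m-1})$ and take the shortest $L$ with $L_d=N$. For some $\epsilon$, each value $c_1\leq\epsilon n$ is taken by at least $\epsilon n^{m-2}$ elements of degree $d$. So $L$ exists and its first coordinates are $o(n)$.

Let $k=\lceil x\rceil$, and consider the elements of $\cR$ whose first $m-k$ coordinates vanish. Send such an element to the monomial with exponents $n-i-c_i$ for $i>m-k$. This reverses lexicographic order. Since $0<k-x<1$, it matches the elements of degrees $d$ and $d-1$ with all monomials of degrees $e$ and $e+1$, where $e\sim(k-x)n$. If there are at least $N$ monomials of degree $e$, apply Lemma~\ref{macaulay}. Otherwise $N\geq\epsilon n^{k-1}$, and Lemma~\ref{crude} gives $L_{d-1}-N\leq O(N/n)$. This suffices because $\sum\Gamma(t_i+1)-N\geq N/(t+1)$.
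\end{proof}

\subsection{The limit shape}
In the Springer case put $\theta_*=0$ and $\bar h(y)=y$. In the parabolic case put $\theta_*=\max_k\theta_k$, and let $\bar h(y)$ be the least of the numbers $\theta_1+\dots+\theta_k$, for $1\leq k\leq p$, that is at least $y$. Set $\sigma=\rho(1-\theta_*)$.

For each row of $\nu$, take coordinates $x_1,\dots,x_l\in[0,1]$ indexed by its boxes from right to left, and require the numbers
\[
y_1=1-x_1,\qquad y_{j+1}=\bar h(y_j)-x_{j+1}
\]
to be nonnegative. Let $\Omega\subseteq[0,1]^s$ be the product of these sets over the rows. Up to boundaries it is a finite union of polytopes. Whenever $u_i\leq g_i$ and $i\leq s$ we have $u_i=g_i-c_i+O(1)$. So away from finitely many hyperplanes, the admissible vectors $(c_1,\dots,c_s)/n$ are the grid points of $\Omega$ when $n$ is large. Their counting measure divided by $n^s$ converges to Lebesgue measure on $\Omega$.

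Let $\phi$ be the density of the image of this measure under the degree map. For $0\leq v\leq1$ define $\phi_v$ in the same way from $[0,v]\times[0,1]^{s-1}$.

\begin{lem}\label{shape}
The following statements hold, up to sets of measure zero.
\begin{enumerate}
\item We have $\phi=\phi_1$ on $(0,1)$ and $\phi<\phi_1$ on $(1,s)$.
\item The function $\phi$ is positive exactly on $(0,s-\sigma)$. The top degree $D$ of $\cA$ satisfies $D/n\to m-\sigma$.
\item For $0<v<1$ there is a point $y_0$ such that $\phi\geq\phi_v$ to its left and $\phi\leq\phi_v$ to its right.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\bar h$ is nondecreasing, $\Omega$ is closed under decreasing coordinates. Since $\bar h(y)\geq y$, it contains all points of degree at most $1$. Choose $y\in(0,1)$ with $\bar h(y)=y$. Every point with $x_1\geq1-y$ and $x_2>y$ in one row lies outside $\Omega$. This proves (1).

The coordinates of a row have sum $1+\sum_{j<l}(\bar h(y_j)-y_j)-y_l$. Its supremum is $1+(l-1)\theta_*$, and this is approached by points with positive coordinates. Summing over rows gives the first part of (2). Likewise $c_i\leq g_i-u_i$ in an admissible filling, so
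\begin{equation}\label{topbound}
c_1+\dots+c_m\leq(m-\rho)n+\sum_{i\leq\rho}(h(u_i)-u_i).
\end{equation}
This bounds $D$ from above. Convergence to $\Omega$ gives the matching lower bound.

For (3), let $I$ be the lower ideal of points $c\in\{0,\dots,N-1\}^s$ with $c/N\in\Omega$, and let $J$ be the set of points with $c_1<vN$. The Clements--Lindstr\"om theorem \cite{CL} says that in each degree of this cube, lexicographic initial segments have the fewest lower covers. So $I_e>J_e$ implies $I_{e'}\geq J_{e'}$ for all $e'\leq e$. Now let $N\to\infty$.
\end{proof}

We record one more fact about the parabolic case. Fix a largest block, of size $\mu_*$, and let $T\subseteq\cA$ be the set of codes for which $u_1,\dots,u_\rho$ all lie in that block. Then $T$ is a brick. Indeed $c_i$ ranges over a fixed interval of $\mu_*-i+1$ values for $i\leq\rho$, and the boxes $\rho<i\leq s$ all have the same bound $g_i$. All sides of $T$ are at least $\mu_*-m$, and its top degree is $(m-\rho)n+\rho\mu_*+O(1)$.

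\subsection{The middle degrees}
The unconstrained coordinates smooth the limiting densities. The sign argument in the next proof is the usual variation-diminishing argument for a log-concave kernel \cite{Ka}.

\begin{prop}\label{middle}
If $d/n\to x$ with $1<x<\min(m-\sigma,m-1)$, then $d$ is good for large $n$.
\end{prop}

\begin{proof}
Let $\omega=\phi_1$. It is continuously differentiable because $s\geq3$. It is log-concave, being a convolution of uniform densities, and it is a nonconstant polynomial on each interval $(j,j+1)\subseteq(0,s)$. Hence $\chi=\omega'/\omega$ is strictly decreasing on $(0,s)$.

The last $s$ coordinates have generating function $W(q)=\prod_{s<i\leq m}[n-i+1]$. Expanding its numerator shows that, uniformly in $e$,
\[
W_e=n^{s-1}(\omega(e/n)+o(1)),\qquad W_e-W_{e-1}=n^{s-2}(\omega'(e/n)+o(1)).
\]
Choose an initial segment $L$ with $L_d=\cA_d$. It is a union of complete fibers of the projection to the first $s$ coordinates, together with part of one fiber. That part has at most $n^{s-1}=o(n^{m-2})$ elements in each degree. After passing to a subsequence, the rescaled projection of $L$ converges to $[0,v]\times[0,1]^{s-1}$ for some $v$. Put $\psi=\phi-\phi_v$. Then
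\begin{equation}\label{integrals}
\int\psi(y)\omega(x-y)\,dy=0,\qquad
\frac{L_{d-1}-\cA_{d-1}}{n^{m-2}}\longrightarrow\int\psi(y)\omega'(x-y)\,dy.
\end{equation}
The first equation and Lemma~\ref{shape} exclude $v=0$ and $v=1$.

We claim that $\psi$ is not almost everywhere zero on $(x-s,x)$. If $x\leq s$, this interval contains $(v,1)$, where $\psi>0$. If $x>s$, it contains the right endpoints $s-\sigma$ and $s-1+v$ of the supports of $\phi$ and $\phi_v$. The claim follows unless these are equal. In that event $v=1-\sigma$ and we are in the parabolic case. The limit of $T$ gives a brick in $\Omega$ with top degree $s-\sigma$ and all sides at least $\theta_*>v$. So $\psi>0$ just to the left of $s-1$, and the claim holds.

By \eqref{integrals}, the function $\psi$ takes both signs on $(x-s,x)$. The point $y_0$ of Lemma~\ref{shape} therefore lies in this interval. The second integral in \eqref{integrals} equals
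\[
\int_{x-s}^x\psi(y)\,\omega(x-y)\big(\chi(x-y)-\chi(x-y_0)\big)\,dy<0.
\]
Thus $L_{d-1}<\cA_{d-1}$ for large $n$.
\end{proof}

\subsection{The extreme degrees}
We treat the two cases separately. In both, every element of $\cC$ has degree at least $n-m$. To see this, let $f$ be the first box with $u_f>g_f$. Every value up to $g_f$ that is unused at box $f$ is counted by $c_f$. Every larger unused value is counted at one of the boxes to the right of $f$.

If Theorem~\ref{ThmB} fails, then by Lemma~\ref{criterion} there are degrees $d$ that are not good for infinitely many $n$. They satisfy $\cC_{d-1}>0$ and $\cA_d>0$. We may therefore assume that $d/n\to x\in[1,m-\sigma]$, and we need only exclude the values of $x$ not covered by Proposition~\ref{middle}.

\begin{proof}[Proof of Theorem~\ref{ThmB}(1)]
Here $\sigma=\rho\geq2$, so $x=1$ or $x=m-\rho$. Both $\cA(q)$ and $\cC(q)$ are products of $W(q)$ with polynomials having nonnegative coefficients. The polynomial $W$ is palindromic and agrees with $(1-q)^{-s}$ through degree $n-m$.

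Suppose $x=1$. Let $\lambda$ be the Jordan type of $X$ and let $r=n-\rho$ be its number of rows. We use the standard recursion
\[
\Poin_\lambda=\sum_{i=1}^rq^{i-1}\Poin_{\lambda^{(i)}}
\]
for Poincar\'e polynomials of Springer fibers, where $\lambda^{(i)}$ is obtained by shortening row $i$ and sorting \cite{GP}. By induction it gives $\Poin_\lambda\equiv[n]!\pmod{q^r}$. Thus $\cC$ has no element of degree less than $r$. Write $d-1=r+t$ with $0\leq t=o(n)$. The factor $W$ gives
\[
\cC_d-\cC_{d-1}\geq\cC_{d-1}/(t+1).
\]

Box $s$ is the left neighbor of box $\rho$. In an admissible filling, $c_\rho$ and $c_s$ count disjoint sets of boxes after $\rho$, neither containing $s$. So every code with $c_\rho+c_s\geq r$ lies in $\cC$. Choosing the other $m-2$ coordinates to be at most $t/m$ shows that $\cC_{d-1}\geq\epsilon n(t+1)^{m-2}$. Hence $\cC_{d-1}^{1/(m-1)}/(t+1)\to\infty$. By Lemma~\ref{crude}, a final segment with $F_{d-1}=\cC_{d-1}$ has $F_d-F_{d-1}\leq o(\cC_{d-1}/(t+1))$. So $d$ is good.

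Suppose $x=m-\rho$, and write $d=D-t$ with $0\leq t=o(n)$. The factor $W$ now gives $\cA_{d-1}-\cA_d\geq\cA_d/(t+1)$. The top Betti number $\cA_D$ is the number of standard tableaux of shape $\lambda$ \cite{Sp}. This is at least $\binom{n-s+\rho}{\rho}$, as one sees by placing $1,\dots,s-\rho$ at the top of the first column. Therefore $\cA_d\geq\epsilon n^\rho(t+1)^{s-1}$. Since $2\rho>s$, we get $\cA_d^{1/(m-\rho)}/(t+1)\to\infty$. Lemma~\ref{crude} with $k=m-\rho+1$ shows that $d$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}(2)]
Our hypothesis says that $\sigma$ is not an integer. There are three possibilities.

First suppose $x=1$. Proposition~\ref{first} gives boundedly many integers $t_i=o(n)$ with $\cC_{d-1}=\sum\Gamma(t_i)$ and $\cC_d=\sum\Gamma(t_i+1)$. Take the shortest final segment with $F_{d-1}=\cC_{d-1}$, and let $u$ be its least element. Since $\cC_{d-1}=o(n^{m-1})$, the first coordinate of $u$ is at least $n/2$. The vectors in $\N^m$ of degree $d-1$ or $d$ that are lexicographically at least $u$ are thus those in $F$ and those with first coordinate at least $n$. Apply Lemma~\ref{macaulay} with $N=\cC_{d-1}+\Gamma(d-1-n)$. It gives $F_d+\Gamma(d-n)\leq\cC_d+\Gamma(d-n)$, so $d$ is good.

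Next suppose $\sigma>1$ and $x=m-\sigma$. Fixing the blocks containing $u_1,\dots,u_s$ divides $\cA$ into boundedly many bricks with sides at least $\epsilon n$, as in \eqref{brick}. If their top degrees are $D_i$, then $\cA_e=\sum\Gamma(D_i-e)$ for $e\in\{d-1,d\}$. Lemma~\ref{cones} shows that $d$ is good.

Finally suppose $\sigma<1$ and $x\geq m-1$. Let $\theta'$ be the second largest entry of $\theta$. Since $\rho\geq2$ and $p\geq3$,
\[
1-\sigma\leq2\theta_*-1<\theta_*-\theta'.
\]
By \eqref{topbound}, all elements of $\cA$ of degree at least $d-1$ therefore lie in $T$. The sides of $T$ exceed $D-d+1$, so $\cA_e=\Gamma(D-e)$ for $e\geq d-1$. Choose $V$ so that the initial segment $L'=\{c\in\cR\mid c_1<V\}$ has top degree $D$. Then $V/n\to1-\sigma$ and
\[
\cA_e-L'_e=\Gamma(D-V-e)\qquad(e\geq d-1).
\]
If $d>D-V$, the segment $L'$ shows that $d$ is good. Otherwise $t=D-V-d$ satisfies $0\leq t=o(n)$, and $(d-V)/n\to m-2+\sigma$. Apply Lemma~\ref{cones} in degree $d-V$ with the single integer $t$. Add $V$ to the first coordinate of the resulting segment and append it to $L'$. This initial segment shows that $d$ is good.
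\end{proof}

\begin{cor}
Fix $\rho_0$ and $p\geq3$. For a proportion of the compositions $\mu$ of $n$ into $p$ parts that tends to $1$, the following holds for every nilpotent $X$ of rank at most $\rho_0$ with $X^2\neq0$. The variety $\B(X,h_\mu)$ has a Schubert model, but none of its models is a union of fibers of $\pi_\mu$.
\end{cor}

\begin{proof}
By \eqref{factor}, a model that is a union of fibers projects to a model for $\pi_\mu(\B^X)$. There are finitely many $\nu$ to consider. The limit points of $\mu/n$ over the exceptional compositions form a closed subset of the simplex. This subset has measure zero by Theorems~\ref{ThmA} and~\ref{ThmB}, so the proportion of exceptions tends to zero.
\end{proof}

\section{Other Lie types}\label{other}

Now let $G$ be simple of rank $l$, with positive roots $\Phi^+$ and Coxeter number $\mathsf h$. A Hessenberg space is a $B$-stable subspace $H\subseteq\mathfrak g$ containing $\mathfrak b$, and $\B(X,H)=\{gB\mid\mathrm{Ad}(g^{-1})X\in H\}$.

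\begin{proof}[Proof of Theorem~\ref{ThmC}]
If $G$ is not simply laced, the claim is immediate from the classical description of the subregular Springer fiber \cite{Sl}. This fiber is a curve with $2l-1$, $l+1$, $6$, or $4$ components in types $B_l$, $C_l$, $F_4$, or $G_2$ respectively. A union of Schubert varieties has at most $l$ cells of dimension one.

In types $D$ and $E$, let $X$ be regular nilpotent and let $H$ omit only the lowest root space. Abe, Horiguchi, Masuda, Murai, and Sato \cite{AHMMS} proved that a regular nilpotent Hessenberg variety has Poincar\'e polynomial $\prod[\mathrm{ht}(\alpha)+1]/[\mathrm{ht}(\alpha)]$. The product is over the $\alpha\in\Phi^+$ with $\mathfrak g_{-\alpha}\subseteq H$. Hence
\[
\Poin(G/B,q)-\Poin(\B(X,H),q)=q^{\mathsf h-1}\,\Poin(G/B,q)/[\mathsf h].
\]
Suppose a Schubert model exists. Multiplying its complementary upper ideal by the longest element gives a lower ideal with generating function $\Poin(G/B,q)/[\mathsf h]$. This ideal contains exactly $l-1$ simple reflections, so it lies in the Weyl group of a maximal parabolic subgroup $P$. It also contains an element of length $|\Phi^+|-\mathsf h+1$. Thus $\dim G/P<\mathsf h$, contrary to the following table.
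\[
\begin{array}{c|cccc}
&D_l&E_6&E_7&E_8\\ \hline
\mathsf h&2l-2&12&18&30\\
\min\dim G/P&2l-2&16&27&57
\end{array}
\]
This completes the proof.
\end{proof}

The remaining case of the conjecture is the full flag variety of type $A$. Theorem~\ref{ThmA} shows that a general construction there cannot respect the projections $\pi_\mu$. Lemma~\ref{criterion} offers a numerical route that does not require this.

\begin{question}
For every nilpotent $X\in\mathfrak{gl}_n(\mathbb C)$ and every Hessenberg function $h$, do the lexicographically first $\dim H^{2d}(\B(X,h))$ permutations of each length $d$ form a lower ideal in Bruhat order?
\end{question}

\end{document}
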